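\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newcommand{\Nsf}{\mathsf{N}}\newcommand{\Ksf}{\mathsf{K}}\newcommand{\Msf}{\mathsf{M}}
\newcommand{\Rsf}{\mathsf{R}}\newcommand{\Bsf}{\mathsf{B}}\newcommand{\Lsf}{\mathsf{L}}
\newcommand{\rsf}{\mathsf{r}}\newcommand{\qsf}{\mathsf{q}}\newcommand{\dv}{\mathbf{d}}
\newcommand{\Sc}{\mathcal{S}}\newcommand{\Vc}{\mathcal{V}}\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Tc}{\mathcal{T}}\newcommand{\Pc}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}\newcommand{\FF}{\mathbb{F}}
\newtheorem{thm}{Theorem}\newtheorem{cor}{Corollary}\newtheorem{lem}{Lemma}
\theoremstyle{remark}\newtheorem{rem}{Remark}

\begin{document}

\title{The Memory-Load Tradeoff of Coded Caching with Correlated Files under Linear Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shared-link caching of $\Nsf$ overlapping files at $\Ksf$ users with caches of size $\Msf$. For the library in which every $\rsf$ files have one block in common, the known optimality results assume that the caches store uncoded data. We replace this assumption by linearity. Let $\Rsf=\Phi(\Msf)$ be the hyperbola
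\[
\Msf+\Rsf+(1-\rsf/\Nsf)\,\Msf\Rsf=\Nsf/\rsf .
\]
We prove that every linear placement, with any delivery, has load at least $\Phi(\Msf+\Nsf/(\rsf\Ksf))$. We also prove that, for every $\Ksf$, linear schemes achieve the hyperbola scaled by $\sqrt{\Nsf}/(\sqrt{\Nsf}-1)$. The tradeoff with many users is thus determined asymptotically in $\Nsf$, uniformly over all cache sizes and all $\rsf$. The result extends to arbitrary mixtures of correlation levels, and the converse holds for every overlap pattern and file popularity. Uncoded placement turns out to be asymptotically optimal when $\rsf$ or $\Msf$ grows, and strictly suboptimal when both are fixed. Finally, for $\Msf\ge\Nsf/(\rsf\Ksf)$, no scheme, linear or not, has load below $\Phi(\Msf)/2$.
\end{abstract}

\section{Introduction}

A caching system works in two phases. In the placement phase, the users store data before their requests are known. In the delivery phase, a server broadcasts one message from which each user recovers its requested file. The problem is to find the smallest message size, called the load, for a given cache size.

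Maddah-Ali and Niesen (MAN) showed that suitably chosen caches let one transmission serve many users~\cite{MAN}. For independent files, the optimal load under uncoded placement is known~\cite{WTP,YMA}, and coding the caches can lower it by at most a factor of about two~\cite{YMA2}.

Files often overlap, as different versions of a video do. A scheme can then combine three gains: from the overlaps, from coded multicasting, and from coding inside the caches. This paper determines what the three achieve together when the caches are linear and the system is large.

\subsection{Past Work}

\paragraph*{Correlated Files}
Hassanzadeh \emph{et al.} gave correlation-aware schemes~\cite{HTLE1}, and optimality results for libraries of two or three files~\cite{HTLE2}. Yang and G\"und\"uz~\cite{YG} let every subset of files share a block whose size depends on the size of the subset, which we call its level. They proposed a scheme and a cut-set bound, and the two do not match.

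The closest work is by Wan, Tuninetti, Ji and Caire~\cite{WTJC}, who treat a single level $\rsf$. Under uncoded placement, they found the optimal load for distinct demands and in several other cases, and within a factor of two in general. Their converse labels each bit by the users who store it, so it does not apply to coded caches.

\paragraph*{Coded Placement}
For independent files, coded placement helps when caches are small~\cite{TC,GV}. Converses for general placements are exact in certain memory ranges, and for at most five users with a large library~\cite{YMA2}. Cao and Xu found the linear tradeoff for three files and three users~\cite{CX}, and Tuninetti studied placements in which each user codes over its own part of every file~\cite{Tun}. We know of no published converse that is asymptotically tight for linear placements of correlated files.

\subsection{Contributions}
\begin{enumerate}
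\item We prove a closed-form converse for all linear placements, all overlap patterns and all popularities. The delivery may be nonlinear.
\item We show that, with many users, cache size and load can be exchanged, for any library and any code.
\item We match the converse for the full multi-level model of~\cite{YG}, as $\Ksf\to\infty$, within the factor $\sqrt{\Nsf}/(\sqrt{\Nsf}-1)$ in cache size and load. The characterization covers every scheme in which at least one of the two phases is linear.
\item For the model of~\cite{WTJC}, we identify when uncoded placement is asymptotically optimal. We also bound the gain of unrestricted codes by a factor of two.
\end{enumerate}
We do not determine the exact tradeoff when both phases are nonlinear. That problem is open even for independent files.

The converse uses the Harder--Narasimhan filtration~\cite{HN} of a family of subspaces, the subspace criterion for discrete Brascamp--Lieb inequalities~\cite{BCCT,CDKSY}, and monotone comparison of maximizers~\cite{Topkis}. These tools are known, and we prove the forms that we need.

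\subsection{Paper Organization}
Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. Section~\ref{sec:conv} proves the converses and Section~\ref{sec:ach} gives the schemes. Section~\ref{sec:end} concludes. Two lemmas on subspaces are proved in the appendices.

\subsection{Notation Convention}
System parameters are in sans-serif, and index sets are calligraphic. We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$, and we set $\binom ab=0$ if $a<b$. Entropies are in $\qsf$-ary units and are taken for a fixed demand vector.

\section{System Model}\label{sec:model}

There are $\Nsf\ge2$ files and $\Ksf$ users. For each nonempty $\Sc\subseteq[\Nsf]$, the library contains a block $W_\Sc$ of $h_\Sc\Bsf$ symbols, where $h_\Sc\ge0$ is rational. All symbols are independent and uniform on a finite field $\FF_\qsf$. File $n$ is
\[
F_n=\{W_\Sc:n\in\Sc\},
\]
and the library size is $\Lsf=\sum_\Sc h_\Sc$.

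\paragraph*{Placement Phase}
User $k$ stores a function $Z_k$ of the library, of at most $\Msf\Bsf$ symbols.

\paragraph*{Delivery Phase}
The demand vector $\dv\in[\Nsf]^\Ksf$ is announced. The server broadcasts a function $X_\dv$ of the library, of $\Rsf(\dv)\Bsf$ symbols. User $k$ must recover $F_{d_k}$ from $(Z_k,X_\dv)$.

\paragraph*{Load}
The worst-case load is $\max_\dv\Rsf(\dv)$. The average load is $\bar\Rsf=\EE[\Rsf(\dv)]$, where the demands are i.i.d.\ with a popularity distribution $(\pi_n)$, $\pi_n>0$. A given user then needs block $W_\Sc$ with probability
\[
p_\Sc=\sum_{n\in\Sc}\pi_n .
\]
A pair $(\Msf,\Rsf)$ is \emph{achievable} if it is a limit of pairs of cache size and worst-case load of schemes, where $\qsf$ and $\Bsf$ are free. We prove converses for the average load and achievability for the worst-case load, so the results apply to both.

\paragraph*{Linear and Uncoded Placement}
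The placement is \emph{linear} if every $Z_k$ is an $\FF_\qsf$-linear function of the library. It is \emph{uncoded} if every $Z_k$ is a subset of the library symbols. The least achievable loads under these constraints are $\Rsf^\star_{\rm lin}(\Msf)$ and $\Rsf^\star_{\rm u}(\Msf)$. The delivery is \emph{linear} if every $X_\dv$ is a linear function of the library.

\paragraph*{Special Cases}
The library is \emph{symmetric} if $h_\Sc$ depends only on $|\Sc|$ and the popularity is uniform. This is the model of~\cite{YG}, and in it $p_\Sc=|\Sc|/\Nsf$. A symmetric library is \emph{single-level} if $h_\Sc=1/\binom{\Nsf-1}{\rsf-1}$ for $|\Sc|=\rsf$ and $h_\Sc=0$ otherwise. This is the model of~\cite{WTJC}: each file has size one and $\Lsf=\Nsf/\rsf$. The case $\rsf=1$ is the MAN problem.

\section{Main Results and Numerical Evaluations}\label{sec:main}

For $p\in(0,1]$ and $\mu\in[0,1]$, define the convex decreasing function
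\begin{equation}\label{eq:rho}
\rho_p(\mu)=\frac{p(1-\mu)}{p+(1-p)\mu}.
\end{equation}
Its graph is symmetric in the two coordinates, because
\begin{equation}\label{eq:sym}
\nu=\rho_p(\mu)\iff\mu\nu=p(1-\mu)(1-\nu).
\end{equation}
Let
\begin{equation}\label{eq:Phi}
\Phi(\Msf)=\min\Big\{\sum_\Sc h_\Sc\,\rho_{p_\Sc}(\mu_\Sc):\ \mu_\Sc\in[0,1],\ \sum_\Sc h_\Sc\mu_\Sc\le\Msf\Big\},
\end{equation}
and let $\Pc=\{(\Msf,\Rsf):\Msf\ge0,\ \Rsf\ge\Phi(\Msf)\}$. The function $\Phi$ is continuous, convex and non-increasing. By~\eqref{eq:sym}, the set $\Pc$ is unchanged when $\Msf$ and $\Rsf$ are swapped.

For a symmetric library, convexity lets us take $\mu_\Sc$ constant on each level. For a single level this gives
\begin{equation}\label{eq:single}
\Phi(\Msf)=\frac{\Nsf/\rsf-\Msf}{1+(1-\rsf/\Nsf)\Msf},\qquad 0\le\Msf\le\Nsf/\rsf .
\end{equation}

\subsection{Converse Bound}

\begin{thm}[Converse for Linear Placement]\label{thm:conv}
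For any block sizes, any popularity and any $\Ksf$, every scheme with linear placement satisfies
\[
\bar\Rsf\ \ge\ \Phi(\Msf+\Lsf/\Ksf).
\]
\end{thm}

The caches may mix different blocks and different levels in any linear way. The proof is in Section~\ref{sub:conv}.

\subsection{Achievable Scheme}

\begin{thm}[Exchange of Memory and Load]\label{thm:swap}
For any library, if $(\Msf,\Rsf)$ is achievable with $\Nsf^\Ksf$ users, then $(\Rsf,\Msf)$ is achievable with $\Ksf$ users. The new placement is linear if the old delivery is, and the new delivery is linear if the old placement is.
\end{thm}

For independent files, the schemes of~\cite{TC,GV} already reverse the roles that caching and delivery have in the MAN scheme. Theorem~\ref{thm:swap} shows that every scheme for sufficiently many users can be reversed.

\begin{thm}[Achievability]\label{thm:ach}
Let $\gamma=\sqrt{\Nsf}/(\sqrt{\Nsf}-1)$. For a symmetric library, any $\Ksf$ and any $\Msf\ge0$, the pair $(\gamma\Msf,\gamma\Phi(\Msf))$ is achievable with linear placement and linear delivery. For a single-level library and $\Msf>0$, we also have
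\begin{equation}\label{eq:unc}
\Rsf^\star_{\rm u}(\Msf)\le\frac{\Phi(\Msf)}{1-\Phi(\Msf)/\Nsf}.
\end{equation}
\end{thm}

\subsection{Optimality}

The three theorems above combine to give our main result.

\begin{thm}[The Tradeoff with Many Users]\label{thm:main}
For a symmetric library, let $\mathcal A$ be the set of pairs $(\Msf,\Rsf)$ that are achievable for every $\Ksf$ with linear placement or with linear delivery. Then
\[
\gamma\,\Pc\ \subseteq\ \mathcal A\ \subseteq\ \Pc,\qquad\gamma=1+\frac1{\sqrt{\Nsf}-1}.
\]
\end{thm}

The gap does not depend on the cache size or on the sizes of the levels, and it vanishes as $\Nsf$ grows. Our scheme treats the levels separately. Within this class of schemes, coding across levels therefore brings no asymptotic gain.

\begin{cor}[Uncoded versus Linear Placement]\label{cor:unc}
For a single-level library, any $\Ksf$, and $\Msf>0$ with $\rsf\max\{1,\Msf\}>1$,
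\[
\Phi\Big(\Msf+\frac{\Nsf}{\rsf\Ksf}\Big)\le\Rsf^\star_{\rm lin}(\Msf)\le\Rsf^\star_{\rm u}(\Msf)\le\Big(1-\frac1{\rsf\max\{1,\Msf\}}\Big)^{-1}\Phi(\Msf).
\]
\end{cor}

With many users, uncoded placement is thus asymptotically optimal among linear placements as soon as $\rsf$ or $\Msf$ grows. For instance, suppose that $\Ksf,\Nsf\to\infty$ and $\rsf/\Nsf\to p>0$. Then both optimal loads tend to $(1/p-\Msf)/(1+(1-p)\Msf)$ for every $\Msf\in(0,1/p)$.

\begin{rem}[Fixed $\rsf$ and $\Msf$]
In the remaining regime, coded placement gains a constant factor. By~\cite[Th.~1]{WTJC}, for $\Ksf\ge\Nsf$ the load $\Rsf^\star_{\rm u}$ is at least the lower convex envelope of the points
\[
\Big(\frac{\Nsf t}{\Ksf\rsf},\ \sum_{j=1}^{\Nsf-\rsf+1}\frac{\binom{\Nsf-j}{\rsf-1}\binom{\Ksf-j}{t}}{\binom{\Nsf-1}{\rsf-1}\binom{\Ksf}{t}}\Big),\qquad t=0,\dots,\Ksf .
\]
Fix $\rsf$ and $\Msf>0$. Let $\Ksf\to\infty$ and then $\Nsf\to\infty$. This bound, divided by $\Lsf$, tends to $\EE[e^{-\Msf\xi}]$, where $\Pr(\xi>y)=(1-y/\rsf)^\rsf$ on $[0,\rsf]$. Since $(1-y/\rsf)^\rsf<e^{-y}$ for $y>0$, the limit exceeds $1/(1+\Msf)$. By Theorems~\ref{thm:conv} and~\ref{thm:ach}, $\Rsf^\star_{\rm lin}/\Lsf$ tends to $1/(1+\Msf)$.
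\end{rem}

\begin{thm}[Unrestricted Codes]\label{thm:two}
For a single-level library and $\Nsf/(\rsf\Ksf)\le\Msf\le\Nsf/\rsf$, every scheme satisfies $\bar\Rsf\ge\Phi(\Msf)/2$.
\end{thm}

\subsection{Extensions}

\paragraph*{Several Libraries}
In the model of Sahraei and Gastpar~\cite{SG}, library $i$ has $\Nsf_i\ge2$ independent files of equal size, and each user requests one file from every library. They conjectured that it is optimal to split the cache among the libraries and serve them separately.

Regard each tuple of requests as one file, with uniform popularity. The original files become blocks with $p=1/\Nsf_i$, so Theorem~\ref{thm:conv} applies. Theorem~\ref{thm:ach} with $\rsf=1$, used on each library, meets this bound as $\Ksf\to\infty$, up to the factor $\gamma$ evaluated at $\min_i\Nsf_i$. The conjecture therefore holds asymptotically for linear placements.

\subsection{Numerical Evaluations}

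Table~\ref{tab} considers $(\Nsf,\rsf)=(20,2)$, one of the libraries used in~\cite{WTJC}. The uncoded row evaluates the first sum in~\eqref{eq:load}. The exchanged row applies Theorem~\ref{thm:swap} to that scheme.

\begin{table}[h]
\centering
\caption{Loads for $(\Nsf,\rsf)=(20,2)$ as $\Ksf\to\infty$.}\label{tab}
\begin{tabular}{lccc}
\toprule
 & $\Msf=1$ & $\Msf=2$ & $\Msf=5$\\
\midrule
Uncoded placement & 5.31 & 3.17 & 0.95\\
Exchanged scheme & 4.86 & 3.06 & 1.11\\
Converse for linear placement & 4.74 & 2.86 & 0.91\\
\bottomrule
\end{tabular}
\end{table}

\section{Converse Bound}\label{sec:conv}

Let $E$ be the space of linear forms in the library symbols. We identify a subspace $V\subseteq E$ with the random variable that lists the values of its forms. Then $H(V)=\dim V$, and knowing $V$ and $V'$ is the same as knowing $V+V'$. Blocks, files and linear caches are subspaces, and $E$ is the whole library.

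List the nonempty blocks as $W_1,W_2,\dots$, with sizes $h_l\Bsf$ and with $p_1\ge p_2\ge\cdots$. Put $G_0=0$ and $G_l=W_1+\dots+W_l$.

We will use only that block $l$ is requested with probability \emph{at least} $p_l$. We may therefore multiply all $p_l$ by $1-\epsilon$ and let $\epsilon\to0$ at the end. So we assume $p_l<1$, and we set $c_l=p_l/(1-p_l)$.

\subsection{Proof of Theorem~\ref{thm:conv}}\label{sub:conv}

The first lemma assigns to each part of the library a multiplicity, which replaces the number of users who know a given bit. It is proved in Appendix~\ref{app:chain}.

\begin{lem}\label{lem:chain}
Let $Y_1,\dots,Y_\Ksf$ be subspaces of $E$. For $\tau\ge0$, the function
\[
f_\tau(V)=\sum_{k=1}^\Ksf\dim(Y_k\cap V)-\tau\dim V
\]
on subspaces of $E$ has a maximizer $V_\tau$ that contains all other maximizers. The following hold.
\begin{enumerate}
\item There are subspaces $0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_m=E$ and numbers $\Ksf\ge\sigma_1>\dots>\sigma_m\ge0$ such that $V_\tau=E_i$, where $i=|\{j:\sigma_j\ge\tau\}|$.
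\item For every discrete random variable $U$,
\begin{equation}\label{eq:BL}
\sum_{k=1}^\Ksf I(U;Y_k\mid V_\tau)\le\sum_{j:\sigma_j<\tau}\sigma_j\,I(U;E_j\mid E_{j-1}),
\end{equation}
with equality if $U=E$.
\item Let $V^{(k)}_\tau$ be defined like $V_\tau$, but with $Y_k$ omitted. For $\tau\ge1$,
\begin{equation}\label{eq:sand}
V_\tau\subseteq V^{(k)}_{\tau-1}\subseteq V_{\tau-1}.
\end{equation}
\end{enumerate}
\end{lem}

The second lemma measures the information in a random request.

\begin{lem}\label{lem:req}
Let $U$ be a function of the library that does not depend on the demand $d\sim\pi$. Then
\[
\EE_d\,H(F_d\mid U)\ge\sum_l c_l\,\EE_d\,H(W_l\mid G_{l-1},U,F_d).
\]
\end{lem}

\begin{proof}
Put $a_l=H(W_l\mid G_{l-1},U)$ and $b_l=\EE_d\,H(W_l\mid G_{l-1},U,F_d)$. We have $H(F_d\mid U)=H(E\mid U)-H(E\mid U,F_d)$. By the chain rule, the left side of the claim equals $\sum_l(a_l-b_l)$.

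The entropy in the definition of $b_l$ is at most $a_l$, and it is zero when $F_d$ contains $W_l$. Hence $b_l\le(1-p_l)a_l$, which means $a_l-b_l\ge c_lb_l$.
\end{proof}

Fix a scheme with linear placement. For each $\dv$, apply Lemma~\ref{lem:chain} to
\[
Y_k=Z_k+F_{d_k},
\]
which is what user $k$ knows after decoding. The subspaces $V_\tau$ and $E_j$ and the numbers $\sigma_j$ depend on $\dv$. Define
\[
u(\tau)=\sum_{k=1}^\Ksf H(Y_k\mid Z_k,V_\tau),\qquad w_{l,j}=I(W_l;E_j\mid G_{l-1},E_{j-1})\ge0 .
\]
The chain rule gives
\begin{equation}\label{eq:w}
\sum_jw_{l,j}=h_l\Bsf,\qquad\sum_{l'\le l}w_{l',j}=I(G_l;E_j\mid E_{j-1}).
\end{equation}

\paragraph*{Step 1: The Load Controls $u$}
User $k$ decodes $Y_k$ from $(Z_k,X_\dv)$, and $Z_k\subseteq Y_k$. Hence
\[
H(Y_k\mid Z_k,V_\tau)=I(X_\dv;Y_k\mid Z_k,V_\tau)\le I(X_\dv;Y_k\mid V_\tau).
\]
Let $x_j=I(X_\dv;E_j\mid E_{j-1})$. These numbers are nonnegative, and their sum is at most $\Rsf(\dv)\Bsf$. By~\eqref{eq:BL}, $u(\tau)\le\sum_{j:\sigma_j<\tau}\sigma_jx_j$. Since $\int_\sigma^\infty\sigma\tau^{-2}\,d\tau=1$ for $\sigma>0$, we obtain
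\begin{equation}\label{eq:int}
\Rsf(\dv)\Bsf\ \ge\ \int_0^\infty\frac{u(\tau)}{\tau^2}\,d\tau .
\end{equation}

\paragraph*{Step 2: A Bound on $u$ from the Cache Size}
We have $u(\tau)=\sum_k[H(Y_k\mid V_\tau)-H(Z_k\mid V_\tau)]$. The equality case of~\eqref{eq:BL}, together with~\eqref{eq:w}, gives
\begin{equation}\label{eq:high}
u(\tau)\ \ge\ \sum_l\sum_{j:\sigma_j<\tau}\sigma_jw_{l,j}-\Ksf\Msf\Bsf .
\end{equation}

\paragraph*{Step 3: A Bound on $u$ from the Random Demands}
Let $\tau\ge1$ and $U_k=Z_k+V^{(k)}_{\tau-1}$. This subspace does not depend on $d_k$. We use the first inclusion in~\eqref{eq:sand}, then Lemma~\ref{lem:req} with the other demands fixed, and then the second inclusion:
\begin{align}
\EE\,H(Y_k\mid Z_k,V_\tau)&\ge\EE\,H(F_{d_k}\mid U_k)\notag\\
&\ge\sum_lc_l\,\EE\,H(W_l\mid G_{l-1},U_k,F_{d_k})\notag\\
&\ge\sum_lc_l\,\EE\,H(W_l\mid G_{l-1},Y_k,V_{\tau-1}).\label{eq:three}
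\end{align}
Next, fix $\dv$ and apply~\eqref{eq:BL} with $U=G_l$. For every $l$,
\begin{align*}
\sum_{l'\le l}\sum_kH(W_{l'}\mid G_{l'-1},Y_k,V_{\tau-1})
&=\Ksf\,H(G_l\mid V_{\tau-1})-\sum_kI(G_l;Y_k\mid V_{\tau-1})\\
&\ge\sum_{j:\sigma_j<\tau-1}(\Ksf-\sigma_j)\,I(G_l;E_j\mid E_{j-1})\\
&=\sum_{l'\le l}\ \sum_{j:\sigma_j<\tau-1}(\Ksf-\sigma_j)\,w_{l',j}.
\end{align*}
Multiply this by $c_l-c_{l+1}\ge0$, with $c_{l+1}=0$ for the last block, and sum over $l$. Combining the result with~\eqref{eq:three} yields
\begin{equation}\label{eq:low}
\EE\,u(\tau)\ \ge\ \EE\sum_l\sum_{j:\sigma_j<\tau-1}c_l(\Ksf-\sigma_j)\,w_{l,j}.
\end{equation}
This also holds for $\tau<1$, where the sum is empty.

\paragraph*{Step 4: Combining the Bounds}
Fix $\lambda>0$ and put $T=\Ksf/\lambda$. Average~\eqref{eq:int} over $\dv$. Use~\eqref{eq:low} for $\tau\le T$ and~\eqref{eq:high} for $\tau>T$. Integration gives
\[
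(\bar\Rsf+\lambda\Msf)\Bsf\ge\EE\sum_{l,j}w_{l,j}\Big[c_l(\Ksf-\sigma_j)\Big(\frac1{\sigma_j+1}-\frac1T\Big)^++\min\Big\{1,\frac{\sigma_j}T\Big\}\Big].
\]
Add $\lambda\Lsf\Bsf/\Ksf=\sum_{l,j}w_{l,j}/T$ to both sides, and put $y_j=(\sigma_j+1)/\Ksf$. Then
\begin{equation}\label{eq:psi}
\big(\bar\Rsf+\lambda(\Msf+\Lsf/\Ksf)\big)\Bsf\ \ge\ \EE\sum_{l,j}w_{l,j}\,\psi_{p_l}(y_j),
\end{equation}
where, with $c=p/(1-p)$,
\[
\psi_p(y)=c\,(1-y)^+(1/y-\lambda)^++\min\{1,\lambda y\}.
\]

Let $\varphi_p=\min_{\mu\in[0,1]}[\rho_p(\mu)+\lambda\mu]$. Taking $\mu=0$ and $\mu=1$ shows that $\varphi_p\le\min\{1,\lambda\}$. We claim that $\psi_p(y)\ge\varphi_p$ for all $y>0$. This is immediate if $y\ge1$ or $\lambda y\ge1$. Otherwise, put $\mu=y-c(1-y)=(y-p)/(1-p)$, so that
\[
\psi_p(y)=\frac{c(1-y)}y+\lambda\mu .
\]
\begin{itemize}
\item If $y\ge p$, then $\mu\in[0,1]$ and $c(1-y)/y=\rho_p(\mu)$. Hence $\psi_p(y)\ge\varphi_p$.
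\item If $y<p$, then $\mu<0$ and $\psi_p(y)=1-\mu(1/y-\lambda)\ge1\ge\varphi_p$.
\end{itemize}

By~\eqref{eq:w} and~\eqref{eq:psi}, for every $\lambda>0$,
\[
\bar\Rsf+\lambda(\Msf+\Lsf/\Ksf)\ \ge\ \sum_lh_l\varphi_{p_l}=\min_{z\ge0}\,[\Phi(z)+\lambda z].
\]
If $\Phi(\Msf+\Lsf/\Ksf)=0$, there is nothing to prove. Otherwise, take $-\lambda<0$ to be a subgradient of $\Phi$ at $\Msf+\Lsf/\Ksf$. The minimum on the right is then attained at that point, and the theorem follows.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:two}}

The argument adapts the bounds of~\cite{WLG,YMA2} for independent files. Here the caches are arbitrary. Normalize entropies by $\Lsf\Bsf$, and put $\mu=\Msf/\Lsf$ and $\nu=\bar\Rsf/\Lsf$. All blocks have the same $p$, and we write $c=p/(1-p)$. We may assume $\nu\le1$.

Let $Q_k=(Z_1,F_{d_1},\dots,Z_k,F_{d_k})$, with $Q_0$ empty, and let $u_k=\EE\,H(F_{d_k}\mid Q_{k-1},Z_k)$. Decodability gives
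\[
H(X_\dv)\ge\sum_kI(X_\dv;Z_k,F_{d_k}\mid Q_{k-1})\ge\sum_kH(F_{d_k}\mid Q_{k-1},Z_k),
\]
so $\sum_ku_k\le\nu$. It follows that $\EE\,H(Q_k)\le k\mu+\nu$. Lemma~\ref{lem:req} with $U=(Q_{k-1},Z_k)$ then gives
\[
u_k\ge c\,\EE\,H(E\mid Q_k)\ge c\,(1-\nu-k\mu)^+ .
\]

For $a\ge0$ we have $\sum_{k\ge1}(a-k\mu)^+\ge a(a-\mu)/(2\mu)$. Indeed, the difference is $z(\mu-z)/(2\mu)$, where $z=a-\mu\lfloor a/\mu\rfloor$. Take $a=1-\nu$. Since $\Ksf\mu\ge1$, the terms with $k>\Ksf$ vanish. Therefore
\[
2\mu\nu\ge c\,(1-\nu)(1-\nu-\mu)\ge c\,(1-\mu-2\nu).
\]
This rearranges to $2\nu\ge c(1-\mu)/(c+\mu)=\rho_p(\mu)$.\hfill$\square$

\subsection{Discussion}
\begin{enumerate}
\item Under uncoded placement, $V_\tau$ is spanned by the symbols that at least $\tau$ users store or request. Bound~\eqref{eq:int} charges $1/\sigma$ for each user who needs and lacks a symbol of multiplicity $\sigma$. Suppose that storing and requesting are independent. Then $\sigma\approx\Ksf(p+(1-p)\mu)$, and about $\Ksf p(1-\mu)$ users need and lack the symbol. The ratio of the two is~\eqref{eq:rho}.
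\item Coded caches could be aligned with some demands. By~\eqref{eq:sand}, one demand shifts the multiplicities by at most one. This is the source of the term $\Lsf/\Ksf$.
\item Linearity is used only through Lemma~\ref{lem:chain}, whose proof takes intersections of subspaces. General random variables have no such operation.
\end{enumerate}

\section{Achievable Scheme}\label{sec:ach}

\subsection{Proof of Theorem~\ref{thm:swap}}

Label the $\Nsf^\Ksf$ users of the given scheme by the vectors $\dv\in[\Nsf]^\Ksf$. For $k\in[\Ksf]$, let $\mathbf a_k$ be the demand vector of this large system in which user $\dv$ requests file $d_k$, for every $\dv$.

In the new system, user $k$ stores the message $X_{\mathbf a_k}$. On demand vector $\dv$, the server broadcasts the cache $Z_\dv$. User $k$ now holds exactly what user $\dv$ holds under $\mathbf a_k$, so it decodes $F_{d_k}$. The sizes of caches and messages have been exchanged.\hfill$\square$

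\subsection{An Example}

The scheme below uses the MAN placement on each block, as in~\cite{YG,WTJC}, and represents blocks by polynomials. Take $\Nsf=\Ksf=3$, $\rsf=2$ and $\dv=(1,2,3)$. Split each block into three sub-blocks, and let user $k$ store the $k$-th.

Let $\ell_1=x$, $\ell_2=y$ and $\ell_3=x+y$. The products $\ell_a\ell_b$ with $a<b$ form a basis of the quadratic forms in $x,y$. Let $w_k$ be the linear map that sends $\ell_a\ell_b$ to the $k$-th sub-block of $W_{\{a,b\}}$. File $n$ then consists of the values of $w_1,w_2,w_3$ on the multiples of $\ell_n$.

For users $a<b$ and a linear form $g$, the combination
\[
C_{\{a,b\},g}=w_b(\ell_ag)-w_a(\ell_bg)
\]
serves both users. There are three pairs of users and two independent choices of $g$, hence six combinations. They satisfy $C_{\{1,2\},\ell_3}-C_{\{1,3\},\ell_2}+C_{\{2,3\},\ell_1}=0$, so five transmissions suffice.

\subsection{Proof of Theorem~\ref{thm:ach}}

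We first treat the blocks of one level $\rsf$. Write $p=\rsf/\Nsf$, and measure cache size and load as fractions of the total size of the level.

\paragraph*{Polynomial Representation}
Let $\qsf\ge\Nsf$ and $v=\Nsf-\rsf+1$. Using a Vandermonde matrix, choose linear forms $\ell_1,\dots,\ell_\Nsf$ in $x_1,\dots,x_v$ such that any $v$ of them are independent. Let $P_i$ be the space of homogeneous polynomials of degree $i$. Then $\dim P_\rsf=\binom\Nsf\rsf$ and $\dim P_{\rsf-1}=\binom{\Nsf-1}{\rsf-1}$.

For $|\Sc|=\rsf$, put $\ell_\Sc=\prod_{n\in\Sc}\ell_n$. The $v-1$ forms indexed outside $\Sc$ have a common nonzero root. At this point $\ell_\Sc$ is nonzero and every other $\ell_{\Sc'}$ vanishes. The $\ell_\Sc$ are therefore a basis of $P_\rsf$; this is the interpolation basis of Chung and Yao~\cite{CY}. By counting dimensions, those with $n\in\Sc$ are a basis of $\ell_nP_{\rsf-1}$.

\paragraph*{Placement Phase}
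Fix a rational $\mu\in(0,1]$. By adding dummy users with arbitrary demands, we may assume that $t=\Ksf\mu$ is an integer. Split each block into equal sub-blocks $W_{\Sc,\Vc}$, indexed by the $t$-subsets $\Vc$ of $[\Ksf]$. User $k$ stores those with $k\in\Vc$, which is a fraction $\mu$ of the level.

Let $w_\Vc$ be the linear map on $P_\rsf$ with $w_\Vc(\ell_\Sc)=W_{\Sc,\Vc}$. User $k$ knows $w_\Vc$ if $k\in\Vc$. For the other $\Vc$, it needs the values of $w_\Vc$ on $\ell_{d_k}P_{\rsf-1}$.

\paragraph*{Delivery Phase}
For $\Jc=\{k_0<\dots<k_t\}\subseteq[\Ksf]$ and $g\in P_{\rsf-1}$, let
\[
C_{\Jc,g}=\sum_{i=0}^t(-1)^i\,w_{\Jc\setminus\{k_i\}}(\ell_{d_{k_i}}g).
\]
Alternating signs are used in a similar way in~\cite{SLFR}. A user $k\in\Jc$ knows every term except its own, so it recovers $w_{\Jc\setminus\{k\}}(\ell_{d_k}g)$. It therefore suffices to send a basis of the span of all the $C_{\Jc,g}$.

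\paragraph*{Number of Transmissions}
Let $e_1,\dots,e_\Ksf$ be the standard basis of $\FF_\qsf^\Ksf$. Write $e_\Jc$ for the exterior product of the $e_k$, $k\in\Jc$, in increasing order. Consider the Koszul differential
\[
\partial(g\,e_\Jc)=\sum_i(-1)^i\,\ell_{d_{k_i}}g\;e_{\Jc\setminus\{k_i\}},
\]
which satisfies $\partial^2=0$. The combination $C_{\Jc,g}$ is the image of $\partial(g\,e_\Jc)$ under the linear map $g'e_\Vc\mapsto w_\Vc(g')$. So the number of transmitted sub-blocks is at most the dimension of the image $\partial(P_{\rsf-1}\otimes\Lambda^{t+1}\FF_\qsf^\Ksf)$.

This dimension is unchanged by a change of basis of $\FF_\qsf^\Ksf$ or of the variables. We may thus assume that, for some $s\le v$, we have $\partial e_j=x_j$ for $j\le s$ and $\partial e_j=0$ for $j>s$. We claim that the image is spanned by the elements
\begin{equation}\label{eq:span}
\partial(g\,e_j\wedge e_\Tc),\qquad j\le s,\quad\Tc\subseteq\{j+1,\dots,\Ksf\},\quad|\Tc|=t,
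\end{equation}
where $g$ is a monomial of degree $\rsf-1$ in $x_j,\dots,x_v$.

To see this, take any monomial $g$ and any $\Jc$, and let $j=\min\Jc$. If $j>s$, then $\partial(g\,e_\Jc)=0$. If $j\le s$ and $g$ involves only $x_j,\dots,x_v$, then $\partial(g\,e_\Jc)$ is in the list. Otherwise $g=x_ig'$, where $i<j$ is the smallest index that occurs in $g$. From $\partial^2(g'e_i\wedge e_\Jc)=0$ we get
\[
\partial(g\,e_\Jc)=\partial(g'e_i\wedge\partial e_\Jc).
\]
The right side is a combination of elements~\eqref{eq:span} with $i$ in place of $j$. This proves the claim.

For each $j$, the list has $\binom{\Nsf-j}{\rsf-1}\binom{\Ksf-j}t$ elements. The same count appears in the converse of~\cite{WTJC}.

\paragraph*{Performance}
We have $\binom{\Ksf-j}t/\binom\Ksf t\le(1-\mu)^j$. The ratio $\binom{\Nsf-j}{\rsf-1}/\binom\Nsf\rsf$ equals $p$ at $j=1$. From $j$ to $j+1$ it is multiplied by $1-\frac{\rsf-1}{\Nsf-j}\le1-p+\frac1\Nsf$. For every demand vector, the load is therefore at most
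\begin{equation}\label{eq:load}
\sum_{j=1}^{\Nsf-\rsf+1}\frac{\binom{\Nsf-j}{\rsf-1}}{\binom\Nsf\rsf}(1-\mu)^j
\le\frac{p(1-\mu)}{\mu+(p-1/\Nsf)(1-\mu)}
=\frac{\rho_p(\mu)}{1-\rho_p(\mu)/\rsf}.
\end{equation}
This holds for every number of users, and it extends to irrational $\mu$ by continuity. Multiplying by $\Lsf=\Nsf/\rsf$ proves~\eqref{eq:unc}.

Now let $\nu=\rho_p(\mu)$ with $\mu\in[0,1]$. By~\eqref{eq:sym}, $\min\{\mu,\nu\}\le\sqrt p$. Hence
\[
\frac{\min\{\mu,\nu\}}{\rsf}\le\frac1{\sqrt{\Nsf\rsf}}\le\frac1{\sqrt\Nsf}.
\]
\begin{itemize}
\item If $\nu\le\mu$, then~\eqref{eq:load} shows that $(\mu,\gamma\nu)$ is achievable.
\item If $\mu<\nu$, apply~\eqref{eq:load} at cache size $\nu$, using $\rho_p(\nu)=\mu$. It shows that $(\nu,\gamma\mu)$ is achievable for every number of users. By Theorem~\ref{thm:swap}, so is $(\gamma\mu,\nu)$.
\end{itemize}
In both cases $(\gamma\mu,\gamma\nu)$ is achievable with both phases linear. Finally, take a minimizer in~\eqref{eq:Phi} that is constant on each level, and run one such scheme per level. Cache sizes and loads add, which gives $(\gamma\Msf,\gamma\Phi(\Msf))$.\hfill$\square$

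\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:unc}}

The inclusion $\gamma\Pc\subseteq\mathcal A$ is Theorem~\ref{thm:ach}. Now let $(\Msf,\Rsf)\in\mathcal A$. Users can be dropped from a scheme, so the same phase can be taken linear for every $\Ksf$.

If that phase is the placement, then Theorem~\ref{thm:conv} with $\Ksf\to\infty$ gives $(\Msf,\Rsf)\in\Pc$. If it is the delivery, then Theorem~\ref{thm:swap} makes $(\Rsf,\Msf)$ achievable with linear placement for every $\Ksf$. Thus $(\Rsf,\Msf)\in\Pc$, and $\Pc$ is symmetric.

The corollary follows from Theorem~\ref{thm:conv} and~\eqref{eq:unc}, because~\eqref{eq:single} gives $\Phi(\Msf)\le\Nsf/(\rsf\max\{1,\Msf\})$.\hfill$\square$

\section{Conclusions}\label{sec:end}

For symmetric libraries of overlapping files and many users, we determined the memory-load tradeoff of all schemes with a linear phase, up to a factor that tends to one with the number of files. Each level contributes the hyperbola $\mu\nu=p(1-\mu)(1-\nu)$, and the contributions of the levels add. Every point is approached by uncoded placement, or by the scheme obtained from it by exchanging caches and messages. An asymptotic improvement would need both phases to be nonlinear. For a single level, it could reduce the load by at most a factor of two. Whether such an improvement exists remains open.

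\appendices

\section{An Entropy Inequality for Subspaces}

The following is the discrete Brascamp--Lieb inequality in entropy form. The proof follows the induction of~\cite{BCCT,CDKSY}.

\begin{lem}\label{lem:BL}
Let $A^-\subseteq A_k\subseteq A^+$, $k\in[\Ksf]$, be subspaces of $E$. Suppose that the weights $s_k\ge0$ satisfy
\begin{equation}\label{eq:feas}
\sum_ks_k[\dim A_k-\dim(A_k\cap V)]\ge\dim A^+-\dim V
\end{equation}
for all subspaces $V$ with $A^-\subseteq V\subseteq A^+$. Then, for every discrete random variable $U$,
\[
\sum_ks_kH(A_k\mid A^-,U)\ge H(A^+\mid A^-,U).
\]
\end{lem}

\begin{proof}
We use induction on $\dim A^+-\dim A^-$. The case $A^+=A^-$ is trivial. The admissible weights form a polyhedron in the nonnegative orthant, and the left side of the claim is linear and non-decreasing in them. It is therefore enough to treat a vertex.

Suppose first that~\eqref{eq:feas} is tight for some $V$ strictly between $A^-$ and $A^+$. The weights are admissible for the spaces $A_k+V$ between $V$ and $A^+$. Indeed, for $V'\supseteq V$, the bracket in~\eqref{eq:feas} is $\dim(A_k+V')-\dim V'$, which does not change when $V$ is added to $A_k$.

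They are also admissible for the spaces $A_k\cap V$ between $A^-$ and $V$. To see this, subtract the equality at $V$ from the inequality at $V'\subseteq V$. Now
\[
H(A_k\mid A^-,U)\ge H(A_k\cap V\mid A^-,U)+H(A_k+V\mid V,U).
\]
Sum with the weights $s_k$ and use the induction hypothesis twice. The result is at least $H(V\mid A^-,U)+H(A^+\mid V,U)=H(A^+\mid A^-,U)$.

Suppose next that there is no such $V$. The only nontrivial constraint in~\eqref{eq:feas} that can be tight is then the one for $V=A^-$. Hence the vertex has at most one nonzero weight, say $s_k$. Taking $V=A_k$ in~\eqref{eq:feas} forces $A_k=A^+$, and taking $V=A^-$ forces $s_k\ge1$. The claim follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

\paragraph*{Comparison of Maximizers}
We have $(Y_k\cap V)+(Y_k\cap V')\subseteq Y_k\cap(V+V')$. Hence $f=f_\tau$ is supermodular:
\[
f(V+V')+f(V\cap V')\ge f(V)+f(V').
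\]
Let $f'$ be a function on subspaces such that $f-f'$ is non-decreasing under inclusion. If $A$ maximizes $f$ and $A'$ maximizes $f'$, then
\[
f(A+A')-f(A)\ge f(A')-f(A\cap A')\ge f'(A')-f'(A\cap A')\ge0 .
\]
So $A+A'$ maximizes $f$. With $f'=f$, this shows that the largest maximizer $V_\tau$ exists. In general, it shows that the largest maximizer of $f$ contains every maximizer of $f'$. The same holds for $f^{(k)}_\tau$, the function with $Y_k$ omitted.

\paragraph*{Item 3}
The two differences
\[
f^{(k)}_{\tau-1}(V)-f_\tau(V)=\dim(V+Y_k)-\dim Y_k,\qquad
f_{\tau-1}(V)-f^{(k)}_{\tau-1}(V)=\dim(Y_k\cap V)
\]
are non-decreasing in $V$. The comparison gives~\eqref{eq:sand}.

\paragraph*{Item 1}
The comparison also shows that $V_\tau$ shrinks as $\tau$ grows. Moreover, $V_0=E$, and $V_\tau=0$ for $\tau>\Ksf$. Let $E_0\subsetneq\dots\subsetneq E_m$ be the distinct values of $V_\tau$, and let $\sigma_j=\sup\{\tau:V_\tau=E_j\}$ for $j\ge1$.

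Since $f_\tau(V)$ is continuous in $\tau$, both $E_{j-1}$ and $E_j$ maximize $f_{\sigma_j}$. In particular $V_{\sigma_j}\supseteq E_j$, and monotonicity gives equality. This proves Item~1.

\paragraph*{Item 2}
Put $A_{k,j}=E_{j-1}+(Y_k\cap E_j)$. For $E_{j-1}\subseteq V\subseteq E_j$,
\[
\dim A_{k,j}-\dim(A_{k,j}\cap V)=\dim(Y_k\cap E_j)-\dim(Y_k\cap V).
\]
The inequality $f_{\sigma_j}(E_j)\ge f_{\sigma_j}(V)$ therefore reads
\[
\sum_k[\dim A_{k,j}-\dim(A_{k,j}\cap V)]\ge\sigma_j(\dim E_j-\dim V),
\]
with equality at $V=E_{j-1}$. This equality, and Lemma~\ref{lem:BL} with $s_k=1/\sigma_j$, give
\begin{align}
\sum_kH(A_{k,j}\mid E_{j-1})&=\sigma_jH(E_j\mid E_{j-1}),\label{eq:a}\\
\sum_kH(A_{k,j}\mid E_{j-1},U)&\ge\sigma_jH(E_j\mid E_{j-1},U).\label{eq:b}
\end{align}
If $\sigma_j=0$, then~\eqref{eq:b} is trivial.

Let $V_\tau=E_i$. Counting dimensions gives
\begin{equation}\label{eq:c}
H(Y_k\mid E_i)=\sum_{j>i}H(A_{k,j}\mid E_{j-1}).
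\end{equation}
The chain rule, and the fact that conditioning reduces entropy, give
\begin{equation}\label{eq:d}
H(Y_k\mid E_i,U)=\sum_{j>i}H(Y_k\cap E_j\mid Y_k\cap E_{j-1},E_i,U)\ge\sum_{j>i}H(A_{k,j}\mid E_{j-1},U).
\end{equation}
Subtract~\eqref{eq:d} from~\eqref{eq:c}, sum over $k$, and use~\eqref{eq:a} and~\eqref{eq:b}. This proves~\eqref{eq:BL}. For $U=E$, every entropy conditioned on $U$ is zero, so equality holds.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{MAN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{WTP} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``An index coding approach to caching with uncoded cache placement,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.
\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.
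\bibitem{YMA2} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.
\bibitem{HTLE1} P.~Hassanzadeh, A.~Tulino, J.~Llorca, and E.~Erkip, ``Correlation-aware distributed caching and coded delivery,'' arXiv:1609.05836, 2016.
\bibitem{HTLE2} P.~Hassanzadeh, A.~Tulino, J.~Llorca, and E.~Erkip, ``Rate-memory trade-off for caching and delivery of correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~4, 2020.
\bibitem{YG} Q.~Yang and D.~G\"und\"uz, ``Centralized coded caching of correlated contents,'' arXiv:1711.03798, 2017.
\bibitem{WTJC} K.~Wan, D.~Tuninetti, M.~Ji, and G.~Caire, ``On the fundamental limits of coded caching with correlated files,'' arXiv:1901.05732, 2019.
\bibitem{TC} C.~Tian and J.~Chen, ``Caching and delivery via interference elimination,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.
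\bibitem{GV} J.~G\'omez-Vilardeb\'o, ``Fundamental limits of caching: Improved rate-memory tradeoff with coded prefetching,'' \emph{IEEE Trans. Commun.}, vol.~66, no.~10, 2018.
\bibitem{CX} D.~Cao and Y.~Xu, ``Characterizing linear memory-rate tradeoff of coded caching: The $(N,K)=(3,3)$ case,'' arXiv:2005.05548, 2020.
\bibitem{Tun} D.~Tuninetti, ``Hotplug coded caching: Uncoded versus row-wise coded placements,'' arXiv:2611.03045, 2026.
\bibitem{HN} G.~Harder and M.~S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol.~212, 1975.
\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, ``Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities,'' \emph{Math. Res. Lett.}, vol.~17, no.~4, 2010.
\bibitem{CDKSY} M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon, and K.~Yelick, ``On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups,'' arXiv:1510.04190, 2015.
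\bibitem{Topkis} D.~M. Topkis, ``Minimizing a submodular function on a lattice,'' \emph{Oper. Res.}, vol.~26, no.~2, 1978.
\bibitem{SG} S.~Sahraei and M.~Gastpar, ``Multi-library coded caching,'' arXiv:1601.06016, 2016.
\bibitem{WLG} C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' arXiv:1601.05690, 2016.
\bibitem{CY} K.~C. Chung and T.~H. Yao, ``On lattices admitting unique Lagrange interpolations,'' \emph{SIAM J. Numer. Anal.}, vol.~14, no.~4, 1977.
\bibitem{SLFR} K.~Wan, H.~Sun, M.~Ji, D.~Tuninetti, and G.~Caire, ``On the optimal load-memory tradeoff of cache-aided scalar linear function retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~6, 2021.
\end{thebibliography}

\end{document}
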